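# The Navier–Stokes–Cattaneo system below the Lipschitz threshold: global solutions and exact large-time asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence and uniqueness for the compressible Navier–Stokes equations with Cattaneo's law, in every dimension $d\ge2$ and for every relaxation time, for data small in $\dot B^{d/2-1}_{2,1}\cap\dot B^{d/2}_{2,1}$. This is one derivative below the Lipschitz regularity required so far. Higher Sobolev norms may be arbitrarily large. For integrable data we show that high frequencies decay faster than every power of time, and we compute the exact asymptotic constants for all derivatives.

## 1. Introduction

After scaling the equilibrium density, the equilibrium temperature and the gas constant to $1$, the system on $\mathbb R^d$, $d\ge2$, reads
$$
\begin{aligned}
&D_t\rho+\rho\operatorname{div}u=0,\qquad \rho D_tu+\nabla(\rho\vartheta)=\mathcal Lu,\\
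&\rho D_t\vartheta+g(\rho\vartheta\operatorname{div}u+\operatorname{div}q)=g\,S:\nabla u,\qquad \tau q_t+q+\kappa\nabla\vartheta=0 .
\end{aligned}\tag{1.1}
$$
Here $D_t=\partial_t+u\cdot\nabla$, $S=S(\nabla u)=\mu(\nabla u+\nabla u^\top)+\lambda(\operatorname{div}u)I$ and $\mathcal Lu=\operatorname{div}S$. The constants $\mu$, $\nu=2\mu+\lambda$, $g=\gamma-1$, $\kappa$, $\tau$ are positive. We write
$$a=\rho-1,\quad \theta=\vartheta-1,\quad U=(a,u,\theta,q),\quad n=d/2,\quad \Lambda=|D|,\quad\langle t\rangle=1+t.$$
The norm of $B^\sigma:=\dot B^\sigma_{2,1}$ is $\|\cdot\|_\sigma$. We put $f^\flat=1_{|D|<1}f$ and $f^\sharp=f-f^\flat$.

### Previous results

Hu and Racke [1] obtained small smooth global solutions under an upper bound on $\tau$. Decay in three dimensions was studied in [2, 3].

The strongest result I know for (1.1) is that of Li, Tang and Zhang [4]. For $d=3$, any $\tau$, and data small in $H^s$ with $s\ge3$ an integer, they prove global existence. For $L^1$ data and $k\le s$ they prove
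$$\|\nabla^k(a,u,\theta)\|_{L^2}\lesssim\langle t\rangle^{-3/4-k/2},\qquad \|\nabla^kq\|_{L^2}\lesssim\langle t\rangle^{-5/4-k/2}.$$
They obtain matching lower bounds if, near $\xi=0$, $|\hat a_0|\ge c>0$ and $\hat u_0=\hat\theta_0=0$.

Crin-Barat, Kawashima and Xu [5] treat the Cattaneo–Christov law
$$\tau(D_tq-q\cdot\nabla u+q\operatorname{div}u)+q+\kappa\nabla\vartheta=0\tag{1.2}$$
for $d\ge3$ and small $\tau$, uniformly in $\tau$. For fixed $\tau$, their $L^2$-based data space is $B^{n-1}\cap B^{n+1}$. They leave open the case $d=2$ and the case of large $\tau$.

All these results need Lipschitz data, as is usual for a quasilinear hyperbolic system such as the one satisfied by $(\theta,q)$.

### Results

**Theorem 1.** Let $d\ge2$ and $\tau>0$. There is $\delta>0$ such that if
$$\delta_0:=\|U_0\|_{n-1}+\|U_0\|_n\le\delta,$$
then (1.1) has a global solution with, for all $T<\infty$,
$$U\in C([0,T];B^{n-1}\cap B^n),\qquad \nabla u\in L^2(0,T;B^n),\qquad u_t\in L^1(0,T;B^n).\tag{1.3}$$
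It is unique in this class, and
$$\sup_{t\ge0}\big(\|U\|_{n-1}+\|U\|_n\big)+\|(U,\nabla u)\|_{L^2(\mathbb R_+;B^n)}\le C\delta_0.$$
The same holds if the last equation of (1.1) is replaced by (1.2).

The next two theorems concern (1.1).

**Theorem 2.** For each real $s\ge n$ there is $\delta_s\in(0,\delta]$ with the following property. Let $\delta_0\le\delta_s$, and let $U_0\in H^s$ be of any size.

(a) The solution satisfies
$$\sup_{t\ge0}\|U\|_{H^s}^2+\int_0^\infty\!\big(\|\nabla(a,\theta)\|_{H^{s-1}}^2+\|(\nabla u,q)\|_{H^s}^2\big)\,dt\le C_s(\|U_0\|_{H^s}+\delta_0)^2.$$

(b) Suppose also that $U_0\in\dot B^{-\sigma_0}_{2,\infty}$, of any size, with $0<\sigma_0\le n$. Then for all $k,N\ge0$,
$$\|\Lambda^kU^\flat\|_{L^2}\lesssim\langle t\rangle^{-\frac{\sigma_0+k}2},\qquad\|\Lambda^kq^\flat\|_{L^2}\lesssim\langle t\rangle^{-\frac{\sigma_0+k+1}2},\qquad\|U^\sharp\|_{H^s}\lesssim\langle t\rangle^{-N}.$$

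Recall that $L^1\subset\dot B^{-n}_{2,\infty}$. For $U_0\in L^1$, define the excess mass, momentum and energy by
$$\mathfrak m=\int a_0,\qquad \mathfrak p=\int\rho_0u_0,\qquad \mathfrak e=\int\Big(\frac{\rho_0\vartheta_0-1}{g}+\frac{\rho_0|u_0|^2}2\Big).$$
Set
$$D=\frac{g\kappa}\gamma,\quad\Gamma=\frac{\nu+gD}2,\quad \mathsf A=\frac12\Big(g^2\mathfrak e^2+\frac\gamma d|\mathfrak p|^2\Big),\quad \mathsf B=(g\mathfrak e-\gamma\mathfrak m)^2,$$
and $I_k(c)=(2\pi)^{-d}\int|\xi|^{2k}e^{-2c|\xi|^2}d\xi$.

**Theorem 3.** In Theorem 2 let $U_0\in L^1$. Then for $0\le k\le s$, as $t\to\infty$,
$$
\begin{aligned}
t^{n+k}\|\Lambda^ka\|_{L^2}^2&\to\gamma^{-2}\big(\mathsf AI_k(\Gamma)+\mathsf BI_k(D)\big),\\
t^{n+k}\|\Lambda^ku\|_{L^2}^2&\to\gamma^{-1}\mathsf AI_k(\Gamma)+(1-\tfrac1d)|\mathfrak p|^2I_k(\mu),\\
t^{n+k}\|\Lambda^k\theta\|_{L^2}^2&\to\gamma^{-2}\big(g^2\mathsf AI_k(\Gamma)+\mathsf BI_k(D)\big),\\
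t^{n+k+1}\|\Lambda^kq\|_{L^2}^2&\to\kappa^2\gamma^{-2}\big(g^2\mathsf AI_{k+1}(\Gamma)+\mathsf BI_{k+1}(D)\big).
\end{aligned}
$$
So each of $a,\theta,q$ attains its rate if and only if $(\mathfrak m,\mathfrak p,\mathfrak e)\ne0$, and $u$ does if and only if $(\mathfrak p,\mathfrak e)\neq0$.

### What is new

These theorems contain both main theorems of [4] and go beyond them as follows.

- **Regularity.** The data need not be Lipschitz. For $d=3$, small data in $H^s$ suffice for every $s>3/2$. This Sobolev range cannot be enlarged, since for $s\le3/2$ every ball of $H^s$ contains data with negative density.
- **Size.** For $d=3$, a small fixed multiple of $R^{-1}\varphi(x/R)+\varphi(Rx)$, with $\varphi\in C_c^\infty$, is admissible for all $R\ge1$. Its $L^2$ and Lipschitz norms tend to infinity with $R$.
- **Dimension and relaxation time.** Theorem 1 covers $d=2$ and large $\tau$, the two cases left open in [5], and needs one derivative less than [5]. Unlike [5], I do not claim uniformity as $\tau\to0$.
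- **Large time.** The high-frequency rate $t^{-3/2-s/2}$ of [4] becomes superpolynomial. Its lower bounds become exact limits, with a necessary and sufficient condition.

The main point is that the speed of heat waves depends on $\rho$, which is rough but has a good material derivative. We therefore differentiate along the flow and recover space derivatives from the equations (Section 3). The difference of two solutions still loses a derivative, which we regain by integrating in time (Section 6).

We borrow the effective velocity of Hoff and Haspot [6], frequency envelopes [7], Danchin's Lagrangian method [8], decay by interpolation with negative norms [9], and the diffusion-wave picture of Hoff and Zumbrun [10].

## 2. Preliminaries

### Weighted spaces

Let $\Delta_j=1_{2^j\le|D|<2^{j+1}}$. For a positive sequence $W=(W_j)_{j\in\mathbb Z}$ put
$$\|f\|_W=\sum_jW_j\|\Delta_jf\|_{L^2}.$$
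We use the letter $W$ for this space too. Bounded Fourier multipliers act on it.

Given an integer $M\ge1$, call $W$ *$M$-admissible* if
$$W_0=1,\qquad 2^n\le W_{j+1}/W_j\le2^{n+M}.$$
We associate with it the $M$-admissible weight $Y_j=\max(W_j,2^{jn})=2^{jn}\omega_j$. Thus $Y_j=W_j$ for $j\ge0$, and $\omega_j=1$ for $j\le0$.

By Bernstein's inequality,
$$\|\Delta_j(\Delta_i\varphi\,\Delta_l\psi)\|_{L^2}\lesssim2^{n\min(i,j,l)}\|\Delta_i\varphi\|_{L^2}\|\Delta_l\psi\|_{L^2}.$$
The left side vanishes unless the two largest indices differ by at most $2$. Summing according to which index is smallest gives, with constants depending only on $d,M,\sigma$,
$$\|\varphi\psi\|_W+\|\Lambda^{-1}(\varphi\nabla\psi)\|_W\lesssim\|\varphi\|_n\|\psi\|_W+\|\varphi\|_W\|\psi\|_n,\tag{2.1}$$
$$\|\varphi\psi\|_X\lesssim\|\varphi\|_Y\|\psi\|_X\quad\text{if }X_j=2^{j\sigma}\omega_j^r,\ -n<\sigma\le n,\ 0\le r\le1.\tag{2.2}$$
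Indeed, when $j$ is smallest the sum over $j$ is geometric. When $l$ is smallest in (2.2), we use $X_j2^{ln}\lesssim Y_jX_l$. The other cases are immediate.

The same computation gives (2.1) with $\dot H^s$, $s>n$, in place of $W$. It also shows that $B^n$ multiplies $L^2$, $\dot H^{1/2}$ and $\dot B^{-\sigma_0}_{2,\infty}$ for $0<\sigma_0\le n$. Analytic functions of small arguments, such as $b=1/\rho-1$, are estimated by power series.

### Conserved variables

Let $m=\rho u$, $\Theta=\rho\theta+g\rho|u|^2/2$ and $V=(a,m,\Theta,q)$. Conservation of mass, momentum and energy gives
$$
\begin{aligned}
a_t+\operatorname{div}m&=0,\\
m_t+\nabla(a+\Theta)-\mathcal Lm&=-\operatorname{div}(\rho u\otimes u)+\tfrac g2\nabla(\rho|u|^2)-\mathcal L(au),\\
\Theta_t+g\operatorname{div}(m+q)&=\operatorname{div}(gSu-g\rho\theta u-\Theta u),\\
\tau q_t+q+\kappa\nabla\Theta&=\kappa\nabla(\Theta-\theta).
\end{aligned}\tag{2.3}
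$$
Put $G=(\rho u\otimes u,\,au,\,Su,\,\rho\theta u,\,\Theta u,\,\Theta-\theta)$. The nonzero components of $V-U$ occur in $G$. If $\|U\|_n\le1$, then
$$\|G\|_W\lesssim\|U\|_n\|(U,\nabla u)\|_W+\|\nabla u\|_n\|U\|_W,\qquad\|V-U\|_W\lesssim\|U\|_n\|U\|_W.\tag{2.4}$$

Let $E(t,\xi)$ be the Fourier symbol of the linear semigroup in (2.3). For every $K$ there are $c,C>0$ such that, for $|\xi|\le K$,
$$
\begin{gathered}
|E(t,\xi)|\le Ce^{-c|\xi|^2t},\\
|\hat V(t)-E(t-t_0)\hat V(t_0)|\le C\int_{t_0}^t|\xi|e^{-c|\xi|^2(t-t')}|\hat G(t')|\,dt'.
\end{gathered}\tag{2.5}
$$
To see this, consider the linear flow in Fourier variables. Let $F_0=|a|^2+|m|^2+|\Theta|^2/g+\tau|q|^2/\kappa$, $F_1=\operatorname{Re}(i\xi\Theta\cdot\bar q)$ and $F_2=\operatorname{Re}(i\xi a\cdot\bar m)$. Then
$$
\begin{aligned}
F_0'&\le-c(|\xi|^2|m|^2+|q|^2),\\
F_1'&\le-c|\xi|^2|\Theta|^2+C(|\xi|^2|m|^2+|q|^2),\\
F_2'&\le-c|\xi|^2|a|^2+C|\xi|^2(|m|^2+|\Theta|^2).
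\end{aligned}
$$
For small $\eta$, the functional $F_0+\eta F_1+\eta^2F_2$ gives the first bound. The second is Duhamel's formula.

### Smooth solutions

The system is symmetric hyperbolic in $(a,\theta,q)$ and parabolic in $u$, so the standard local theory [11] applies. Data in $H^\infty$ with $\|U_0\|_{L^\infty}<1/2$ have a unique maximal solution in $C^1([0,T_*);H^\infty)$. We call such solutions *smooth*.

If $\|U\|_{L^\infty}\le1/2$ and $\|\nabla U\|_{L^\infty}$ is bounded on $[0,T_*)$, then $T_*=\infty$. This is the usual continuation criterion: Moser's inequalities give $\mathcal E_k'\le C_k(\|U\|_{W^{1,\infty}})\mathcal E_k$ for each $H^k$ energy.

## 3. Heat waves with non-Lipschitz coefficients

Fix $k>0$ and $\alpha,\beta\ge0$, and let $c_0=\min(\alpha,\beta)$. For given $b$ and $u$, and $\Phi=(\theta,q)$, put
$$\mathcal P\Phi=\big(D_t\theta+\beta\theta+(1+b)\operatorname{div}q,\ \ q_t+\alpha q+k\nabla\theta\big).$$

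**Lemma 4.** There are $\eta,C>0$, depending only on $d,M,k,\alpha,\beta$, such that the following holds. Suppose that on $[0,T]$
$$\|(b,u)\|_{L^\infty Y}+\|(u,\nabla u,u_t,D_tb)\|_{L^1Y}\le\eta.\tag{3.1}$$

(a) If $b,u$ have bounded $x$-derivatives of all orders and $\Phi\in W^{1,1}(0,T;H^\infty)$, then for $X=Y$ and $X=B^{n-1}$,
$$\|\Phi(t)\|_X\le Ce^{-c_0t}\|\Phi(0)\|_X+C\int_0^te^{-c_0(t-t')}\|\mathcal P\Phi(t')\|_X\,dt'.\tag{3.2}$$
The same holds for the scalar operator $D_t+c_0$.

(b) Without smoothness of $b,u$, (3.2) holds for $X=B^{n-1}$ whenever $\Phi\in L^\infty(B^{n-1}\cap B^n)$ and $\Phi_t\in L^1B^{n-1}$.

*Proof.* In case (a) the system is symmetrizable hyperbolic, so it has a propagator $R(t,t')$ on $H^\infty$. Call a space $X$ *good* if, for small enough $\eta$,
$$\|R(t,t')\Phi\|_X\le Ce^{-c_0(t-t')}\|\Phi\|_X$$
for all such coefficients and for both orders of the pair $(\alpha,\beta)$. By Duhamel's formula, it suffices to show that $B^{n-1}$ and $Y$ are good.

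*Step 1: $L^2$ is good.* Differentiate $\int\big(k\theta^2/(1+b)+|q|^2\big)$. The cross terms cancel. The terms other than damping are bounded by $C\|(D_tb,\operatorname{div}u)\|_{L^\infty}\|\Phi\|_{L^2}^2$. Apply Gronwall's inequality.

*Step 2: gaining a derivative.* We claim that if $X$ is good and $Y$ multiplies $X$, then the space with norm $\|\nabla\cdot\|_X$ is good. Let $\mathcal P\Phi=0$ and put
$$w=-(D_t+\beta)\theta=(1+b)\operatorname{div}q,\qquad z=-(D_t+\alpha)q=k\nabla\theta-u\cdot\nabla q.$$
Direct differentiation gives
$$
\begin{aligned}
D_tw+\alpha w+(1+b)\operatorname{div}z&=(D_tb)\operatorname{div}q-(1+b)\,\partial_ju_i\,\partial_iq_j,\\
z_t+\beta z+k\nabla w&=-k\,\partial_i\theta\,\nabla u_i+\big((\alpha-\beta)u-u_t\big)\cdot\nabla q,\\
(\partial_t+\alpha)\operatorname{curl}q&=0.
\end{aligned}\tag{3.3}
$$
The coefficient $b$ is differentiated only through $D_tb$. Since $b$ and $u$ are small multipliers of $X$,
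$$\|\nabla\Phi\|_X\approx\|(w,z,\operatorname{curl}q)\|_X.$$
The pair $(w,z)$ solves the original system with $\alpha,\beta$ exchanged. Its source is bounded in $X$ by $C\|(u,\nabla u,u_t,D_tb)\|_Y\|\nabla\Phi\|_X$. Duhamel's formula and Gronwall's inequality prove the claim.

*Step 3: $B^{n-1}$ is good.* By Steps 1 and 2, $\dot H^1$ is good. By interpolation, so is $\dot H^{1/2}$.

If $(\theta',q')$ solves the adjoint system, then $\psi=(1+b)\theta'$ and $r=-kq'$ satisfy
$$-D_t\psi+\beta\psi+(1+b)\operatorname{div}r=\Big(\operatorname{div}u-\frac{D_tb}{1+b}\Big)\psi,\qquad-r_t+\alpha r+k\nabla\psi=0.$$
After reversing time and the sign of $u$, this is the original system plus a zeroth-order term with coefficient in $L^1B^n$. So the adjoint obeys the $\dot H^{1/2}$ bound, and $\dot H^{-1/2}$ is good.

The bounds in $\dot H^{-1/2}$ and $\dot H^1$ give
$$\|\Delta_jR(t,t')\Delta_i\|_{L^2\to L^2}\lesssim e^{-c_0(t-t')}\min(2^{(j-i)/2},2^{i-j}).$$
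Hence $B^0$ and $B^{1/2}$ are good. By Step 2 and (2.2), so is $B^{n-1}$.

*Step 4: $Y$ is good.* Let $X^l_j=2^{j(n-1)}\omega_j^{l/M}$ for $0\le l\le M$. The space $X^0=B^{n-1}$ is good. If $X^l$ is good, then so is the weight $(2^jX^l_j)$, by Step 2 and (2.2). Since $1\le\omega_{j+1}/\omega_j\le2^M$,
$$\frac{X^{l+1}_j}{X^{l+1}_i}\le\frac{X^0_j}{X^0_i}\quad(j\le i),\qquad\frac{X^{l+1}_j}{X^{l+1}_i}\le\frac{2^jX^l_j}{2^iX^l_i}\quad(j\ge i).$$
Apply the two known bounds to $R\Delta_i\Phi$ and sum over $i$. This shows that $X^{l+1}$ is good. A last use of Step 2 gives $Y_j=2^jX^M_j$.

The proof for $D_t+c_0$ is the same. Step 2 then uses $(D_t+c_0)\nabla\varphi=-\partial_i\varphi\,\nabla u_i$.

*Step 5: proof of (b).* Mollify in $x$: $b^\epsilon=\chi_\epsilon*b$ and $u^\epsilon=\chi_\epsilon*u$. Then
$$(\partial_t+u^\epsilon\cdot\nabla)b^\epsilon=\chi_\epsilon*(D_tb+b\operatorname{div}u)+\int\nabla\chi_\epsilon(y)\cdot\big(u^\epsilon-u(\cdot-y)\big)\,b(\cdot-y)\,dy.$$
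We have $\|u^\epsilon-u(\cdot-y)\|_n\lesssim(\epsilon+|y|)\|\nabla u\|_n$, and $B^n$ is an algebra. So $(b^\epsilon,u^\epsilon)$ satisfies (3.1) with $B^n$ and $C\eta$ in place of $Y$ and $\eta$.

After decreasing $\eta$, apply (a) with these coefficients to $\sum_{|j|\le1/\epsilon}\Delta_j\Phi$. By (2.2), the sources converge to $\mathcal P\Phi$ in $L^1B^{n-1}$. ∎

## 4. A priori estimates

For a dyadic $K\ge1$ write $f^\ell=1_{|D|<K}f$ and $f^h=f-f^\ell$. Note that $\|f^h\|_Y=\|f^h\|_W$. For a time interval $I$ put
$$|U|_{W,I}=\|U\|_{L^\infty_IW}+\|\nabla u\|_{L^2_IW}+\|u_t\|_{L^1_IW}.$$

**Proposition 5.** For each $M$ there are $T,K\ge1$ and $\varepsilon_*,C>0$ with the following property. Let $W$ be $M$-admissible. Let $U$ be a smooth solution on $I=[t_0,t_1]$, with $t_1-t_0\le T$ and $\|U(t_0)\|_Y\le\varepsilon_*$. Then
$$|U|_{W,I}\le C\|U(t_0)\|_W.\tag{4.1}$$
If $t_1=t_0+T$, then also
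$$\|U^h(t_1)\|_W\le\tfrac12\|U^h(t_0)\|_W+C\|U(t_0)\|_Y\|U(t_0)\|_W.\tag{4.2}$$

*Proof.* Take $t_0=0$ and put
$$\varepsilon=|U|_{Y,I},\qquad x=|U|_{W,I},\qquad h_0=\|U^h(0)\|_Y,\qquad H=\|U^h\|_{L^\infty Y}.$$
In this proof $C$ is independent of $T$ and $K$, while $C'$ may depend on them.

Assume for now that $\varepsilon$ is small in terms of $T$ and $K$. Since $b=1/\rho-1$ satisfies $D_tb=(1+b)\operatorname{div}u$, condition (3.1) holds.

Write $\mathcal Q$ for any term with $\|\mathcal Q\|_{L^1Y}\le C'\varepsilon x$. By (2.1), this includes the high-frequency parts of $au_t$, $U\otimes U$, $U\otimes\nabla u$ and $\nabla u\otimes\nabla u$, also with extra factors $U$ or $b$. For $\varphi\in\{u,b\}$ it also includes the commutator
$$\varphi\nabla U^h-(\varphi\nabla U)^h=(\varphi\nabla U^h)^\ell-(\varphi\nabla U^\ell)^h.$$
The last term is covered by (2.1). For the other,
$$\|(\varphi\nabla U^h)^\ell\|_Y\le C'\|\varphi\nabla U^h\|_{n-1}\le C'\|\varphi\|_n\|U^h\|_n.$$

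*Velocity.* The pressure perturbation $p=a+\theta+a\theta$ satisfies
$$p_t+\operatorname{div}(\gamma u+gq)=-\operatorname{div}(pu)-gp\operatorname{div}u+gS:\nabla u.$$
The momentum equation is
$$u_t-\mathcal Lu+\nabla p=-au_t-\rho u\cdot\nabla u.\tag{4.3}$$
So $v=u^h-\nu^{-1}\nabla\Delta^{-1}p^h$ satisfies
$$u_t^h=\mathcal Lv+\mathcal Q,\qquad v_t-\mathcal Lv=\nu^{-1}\nabla\Delta^{-1}\operatorname{div}(\gamma u^h+gq^h)+\mathcal Q.$$
Estimating the heat semigroup on each dyadic block gives
$$
\begin{gathered}
\|v(t)\|_Y\le Ce^{-ct}h_0+CK^{-2}H+C'\varepsilon x,\\
K\|\nabla v\|_{L^1Y}+\|\nabla v\|_{L^2Y}+\|\nabla^2v\|_{L^1Y}\le CTH+C'\varepsilon x.
\end{gathered}\tag{4.4}
$$

*Density.* Since $\operatorname{div}u^h=\operatorname{div}v+\nu^{-1}p^h$,
$$D_ta^h+\nu^{-1}(a^h+\theta^h)=-\operatorname{div}v+\mathcal Q.$$
We remove $\theta^h$ by a change of unknown. The function $y=(\kappa\nu)^{-1}\Delta^{-1}\operatorname{div}q^h$ satisfies
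$$\tau y_t+y+\nu^{-1}\theta^h=0,\qquad\|y\|_Y\le CK^{-1}H,\qquad u\cdot\nabla y=\mathcal Q.\tag{4.5}$$
Hence
$$(D_t+\nu^{-1})(a^h-\tau y)=(1-\tau/\nu)y-\operatorname{div}v+\mathcal Q.$$
Lemma 4 and (4.4) give
$$\|a^h(t)\|_Y\le Ce^{-ct}h_0+CTK^{-1}H+C'\varepsilon x.\tag{4.6}$$

*Temperature and heat flux.* With $\alpha=1/\tau$, $\beta=g/\nu$ and $k=g\kappa/\tau$,
$$\mathcal P(\theta^h,gq^h)=(-\beta a^h-g\operatorname{div}v+\mathcal Q,\ 0).$$
Apply Lemma 4 and insert (4.4) and (4.6). Since also $\|u^h-v\|_Y\le CK^{-1}H+C'\varepsilon x$, we obtain
$$\|U^h(t)\|_Y\le C_1(1+t)e^{-ct}h_0+C_1TK^{-1}H+C'\varepsilon x,$$
with $c$ and $C_1$ independent of $T$ and $K$.

Let $C_2=2C_1\sup_t(1+t)e^{-ct}$. Choose $T$ with $C_1(1+T)e^{-cT}\le1/4$. Then choose $K$ with $C_1T/K\le\min(1/2,1/(4C_2))$. This gives
$$H\le C_2h_0+C'\varepsilon x,\qquad \|U^h(t_1)\|_Y\le\tfrac12h_0+C'\varepsilon x\quad\text{if }t_1=T.\tag{4.7}$$
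By (4.4), $|U^h|_{W,I}\le C'(h_0+\varepsilon x)$.

*Low frequencies.* By (2.4) and (2.5), $\|U^\ell\|_{L^\infty W}\le C'(\|U(0)\|_W+\varepsilon x)$. The same bound follows for $\|\nabla u^\ell\|_{L^2W}$, and by (4.3) for $\|u_t^\ell\|_{L^1W}$.

Altogether $x\le C'(\|U(0)\|_W+\varepsilon x)$, so $x\le2C'\|U(0)\|_W$ for small $\varepsilon$. Taking $W=Y$ gives $\varepsilon\le2C'\|U(0)\|_Y$. Continuity in $t_1$ therefore justifies the smallness assumption if $\varepsilon_*$ is small. This proves (4.1), and (4.7) gives (4.2). ∎

Now let $W$ be $M$-admissible with $W_j=2^{j\sigma}$ for $j\le0$, where $\sigma\ge n$. Put
$$Z_W(t)=\|U(t)\|_W+\|V^\flat(t)\|_{\sigma-1}.$$
The weight $Y$ is of this form, with $\sigma=n$.

**Proposition 6.** For each $M$ there are $\eta_M,C>0$ such that a smooth solution with $Z_Y(t_0)\le\eta_M$ satisfies
$$\sup_{t_0\le t<T_*}Z_W(t)+\|(U,\nabla u)\|_{L^2(t_0,T_*;W)}\le CZ_W(t_0).\tag{4.8}$$

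*Proof.* At the times $t_k=t_0+kT$ put
$$\varepsilon_k=\|U\|_Y,\qquad x_k=\|U\|_W,\qquad h_k=\|U^h\|_W,\qquad z_k=h_k+\|V^\ell\|_{\sigma-1}.$$
Suppose $\varepsilon_k$ is small for $k<N$. By (4.1), so is $\varepsilon_N$. By (2.4), for $k\le N$,
$$x_k\lesssim h_k+\|V^\ell(t_k)\|_\sigma,\qquad z_k\approx Z_W(t_k).$$
For $k<N$, Proposition 5 and (2.4) give
$$h_{k+1}\le\tfrac12h_k+C\varepsilon_kx_k,\qquad\|G\|_{L^1(t_k,t_{k+1};W)}\lesssim\varepsilon_kx_k.$$
For $2^j<K$, (2.5) gives
$$\|\Delta_jV(t_k)\|_{L^2}\lesssim e^{-c4^jk}\|\Delta_jV(t_0)\|_{L^2}+\sum_{i<k}e^{-c4^j(k-i)}2^j\|\Delta_jG\|_{L^1(t_i,t_{i+1};L^2)}.$$
The sequence $(e^{-c4^jk})_{k\ge0}$ has $\ell^\infty$ norm $1$ and $\ell^2$ norm $O(2^{-j})$. Take these two norms in $k$, multiply by $2^{j(\sigma-1)}$ and $2^{j\sigma}$ respectively, and sum over $j$. Adding the estimate for $h_k$, we get
$$\sup_{k\le N}z_k+\Big(\sum_{k\le N}x_k^2\Big)^{1/2}\le C_*\Big(z_0+\sum_{k<N}\varepsilon_kx_k\Big).\tag{4.9}$$

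For $W=Y$ we have $x_k=\varepsilon_k$. If $\eta_M$ is small, induction on $N$ gives
$$\Big(\sum_k\varepsilon_k^2\Big)^{1/2}\le 2C_*z_0\lesssim Z_Y(t_0).\tag{4.10}$$
For general $W$, Cauchy–Schwarz and (4.10) absorb the last sum in (4.9). Times between the $t_k$ are covered by (4.1) and (2.5). ∎

## 5. Existence and proof of Theorem 2

### Existence

Consider the smooth solutions with data $\sum_{|j|\le L}\Delta_jU_0$. For them, $G$ and $V-U$ lie in $L^1\cap H^\infty$. By (2.5), all norms used below are finite on compact time intervals. By (2.2), $\|V(0)\|_{n-1}\lesssim\delta_0$.

For fixed $L$, take $Y_j=2^{jn}\max(1,\epsilon2^j)$, with $\epsilon\in(0,1]$ so small that $\|U(0)\|_Y\le2\delta_0$. This weight is $1$-admissible. If $\delta$ is small, independently of $L$, then (4.8) gives
$$\|U(t)\|_n+\epsilon\|U(t)\|_{n+1}\lesssim\delta_0.$$
So these solutions are global by the continuation criterion.

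Next choose a $1$-admissible $Y_j=2^{jn}\omega_j$ with $\omega_j\to\infty$ as $j\to\infty$ and $\|U_0\|_Y\le2\delta_0$. By (4.8) and $\|V-U\|_{n-1}\lesssim\|U\|_n\|U\|_{n-1}$, the bound of Theorem 1 holds uniformly in $L$, and $\|U(t)\|_Y\lesssim\delta_0$.

On bounded time intervals, (4.1) bounds $u_t$ in $L^1B^n$. The equations and (2.2) bound $U_t$ in $L^2B^{n-1}$. Since $\omega_j\to\infty$, the high-frequency tails in $B^n$ are uniformly small. The family is therefore equicontinuous in $x$, and equicontinuous in $t$ with values in $B^{n-1}\cap B^n$.

A subsequence converges locally uniformly. Interpolation with the bound in $L^2B^n$ shows that $\nabla u$ converges strongly in $L^2_{\rm loc}$. In each nonlinear term, all factors but at most one converge strongly. So the limit solves (1.1). Weak lower semicontinuity on each dyadic block and Fatou's lemma preserve all the bounds, and (1.3) follows.

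It suffices to prove Theorem 2 for these approximations, uniformly in $L$.

### Proof of Theorem 2(a)

Put $\mathcal N=\|U_0\|_{H^s}+\delta_0$, and assume $U_0\ne0$. Let first $s>n$, and set $\epsilon=\min(s-n,1)$.

Consider all positive sequences $(c_j)_{j\ge0}$ with $\sum c_j^2\le1$ and $2^{-\epsilon}\le c_{j+1}/c_j\le2^\epsilon$. Then
$$\|f^\sharp\|_{H^s}\approx\sup_c\sum_{j\ge0}c_j2^{js}\|\Delta_jf\|_{L^2}.\tag{5.1}$$
One direction is Cauchy–Schwarz. For the other, take $c_j$ proportional to $\sum_{i\ge0}2^{-\epsilon|i-j|}2^{is}\|\Delta_if\|_{L^2}$.

With $\varrho=\delta_0/\mathcal N$, define
$$Y_j=2^{jn}\quad(j\le0),\qquad Y_j=\max(2^{jn},\varrho c_j2^{js})\quad(j\ge0).\tag{5.2}$$
These weights are $M$-admissible with $M=\lceil s-n\rceil+1$, and $Z_Y(0)\lesssim\delta_0$. Choose $\delta_s$ so small that Proposition 6 gives $Z_Y(t)\le C\delta_0\le\eta_M$ for all $t$.

Since $\|U\|_Y\le\|U^h\|_Y+C\|U\|_n$, (4.2) gives, for small $\delta_s$,
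$$h_{k+1}\le\tfrac34h_k+C\|U(kT)\|_n,\qquad h_0\lesssim\delta_0.$$
The forcing does not depend on $(c_j)$, and its $\ell^2$ norm is $O(\delta_0)$ by (4.10). With (4.1), this bounds $\sup_c\|U(t)\|_Y$ by $C\delta_0$ in $L^2_t\cap L^\infty_t$. By (5.1),
$$\|U^\sharp\|_{L^\infty H^s}+\|U^\sharp\|_{L^2H^s}\lesssim\delta_0/\varrho=\mathcal N.\tag{5.3}$$
If $s=n$, we take $Y_j=2^{jn}$, and (5.3) follows from the bound of Theorem 1.

Let $\mathfrak B$ be $L^2$ or, under the hypothesis of (b), $\dot B^{-\sigma_0}_{2,\infty}$. Then
$$\|G\|_{\mathfrak B}\lesssim\|(U,\nabla u)\|_n\|U\|_{\mathfrak B},\qquad\|V-U\|_{\mathfrak B}\lesssim\|U\|_n\|U\|_{\mathfrak B}.$$
Cauchy–Schwarz in time in (2.5) gives
$$\|V^\flat\|_{L^\infty\mathfrak B}\lesssim\|U_0\|_{\mathfrak B}+\|G\|_{L^2\mathfrak B}\lesssim\|U_0\|_{\mathfrak B}+\delta_0\|U\|_{L^\infty\mathfrak B}.$$
These constants are uniform for $0<\sigma_0\le n$. Absorbing the last term, we get
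$$\|U\|_{L^\infty\mathfrak B}\lesssim\|U_0\|_{\mathfrak B}+\delta_0.\tag{5.4}$$
Young's inequality in (2.5) likewise gives $\|\nabla U^\flat\|_{L^2L^2}\lesssim\mathcal N$. The equation for $q$ then gives $\|q^\flat\|_{L^2L^2}\lesssim\mathcal N$.

It remains to bound $\nabla u$ in $L^2\dot H^s$ for $s>n$. We have
$$u_t-\mathcal Lu=b\mathcal Lu-(1+b)\nabla p-u\cdot\nabla u.$$
By the Sobolev form of (2.1), the $\dot H^{s-1}$ norm of the right side is at most
$$C\big(\delta_0\|\nabla u\|_{\dot H^s}+\mathcal N\|\nabla u\|_n+\|U\|_{\dot H^s}\big).$$
The $\dot H^s$ energy estimate gives $\|\nabla u\|_{L^2\dot H^s}\lesssim\mathcal N$. ∎

### Proof of Theorem 2(b)

Keep the weights $Y$. For $\sigma\ge n$, let $W_j=2^{j\sigma}$ for $j\le0$ and $W_j=Y_j$ for $j\ge0$. This weight is $M'$-admissible with $M'=\max(M,\lceil\sigma-n\rceil)$.

Put $r=\sigma+\sigma_0>1$. Interpolate $\|V^\flat\|_{\sigma-1}$ between $\dot B^{-\sigma_0}_{2,\infty}$ and $B^\sigma$. By (5.4) and (2.4),
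$$Z_W\lesssim\|U\|_W^{1-1/r}.$$

Suppose that $Z_Y(t)\le\eta_{M'}$ for all $t\ge t_*\ge1$. For such $t$, (4.8) yields $t'\in[t,2t]$ with $\|U(t')\|_W\lesssim t^{-1/2}Z_W(t)$. Using (4.8) again,
$$Z_W(2t)\lesssim Z_W(t')\lesssim\big(t^{-1/2}Z_W(t)\big)^{1-1/r}.$$
So $f(t)=t^{(r-1)/2}Z_W(t)$ satisfies $f(2t)\le Cf(t)^{1-1/r}$. It is bounded on $[t_*,2t_*]$, hence bounded. Therefore
$$Z_W(t)\lesssim\langle t\rangle^{-(\sigma+\sigma_0-1)/2}.\tag{5.5}$$

For $\sigma=n$ we may take $t_*=1$. Then (5.5) shows that $Z_Y(t)\to0$, uniformly in $L$ and $(c_j)$. So a uniform $t_*$ exists for every $\sigma$, and (5.5) holds for all $\sigma\ge n$.

Letting $\sigma$ be large and using (5.1), we obtain the bound on $U^\sharp$. Next, (2.4) gives, for large $t$,
$$\|U\|_W\lesssim\|U^\sharp\|_Y+\|V^\flat\|_\sigma.$$
Applying (5.5) with $\sigma+1$ in place of $\sigma$, we get
$$\|U\|_W\lesssim\langle t\rangle^{-(\sigma+\sigma_0)/2}.\tag{5.6}$$
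Interpolation with (5.4) gives $\|U^\flat\|_\sigma\lesssim\langle t\rangle^{-(\sigma+\sigma_0)/2}$ for all $\sigma>-\sigma_0$. The bound on $q^\flat$ follows from
$$q(t)=e^{-t/\tau}q_0-\frac\kappa\tau\int_0^te^{-(t-t')/\tau}\nabla\theta(t')\,dt'.\qquad∎$$

## 6. Uniqueness

Let $U_1$ be the solution constructed above, and let $U_2$ be another solution in the class (1.3) with the same data. By continuity, it suffices to show that they agree for a short time after any time at which they agree. Call that time $0$.

For small $T\le1$ we have $\|U_i\|_{L^\infty B^n}\lesssim\delta$ on $[0,T]$. The quantity
$$\varepsilon=T^{1/2}+\sum_{i=1,2}\big(\|\nabla u_i\|_{L^2B^n}+\|\partial_tu_i\|_{L^1B^n}\big)$$
tends to $0$ with $T$. The divergence-free parts of $q_1$ and $q_2$ coincide and do not enter the other equations. We subtract them, so that $\operatorname{curl}q_i=0$.

**Lagrangian variables.** Let $X_i=\mathrm{id}+\zeta_i$ be the flow of $u_i$. Composition with $X_i^{\pm1}$ is bounded on $B^{n-1}$ and on $B^n$. This follows from the transport case of Lemma 4 and mollification of $u_i$; see also [8]. The equation $\partial_t\nabla X_i=(\nabla u_i\circ X_i)\nabla X_i$ then gives
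$$\|\nabla\zeta_i\|_{L^\infty B^n}+\|\partial_t\nabla\zeta_i\|_{L^2B^n}\lesssim\varepsilon.$$

From now on all unknowns are composed with their flows. Thus $\partial_t\zeta_i=u_i$, and we still have $\|\partial_tu_i\|_{L^1B^n}\lesssim\varepsilon$. The gradient becomes $\nabla_A=A\nabla$, and $\rho=\rho_0/J$ with $J=\det\nabla X$. Both $A-I$ and $J-1$ are analytic functions of $\nabla\zeta$ vanishing at $0$. The equations become
$$
\begin{aligned}
&\rho_0u_t=\operatorname{div}\big(JS(\nabla_Au)A-\rho_0(1+\theta)A\big),\\
&\theta_t+g\rho^{-1}\operatorname{div}_Aq=g\rho^{-1}S(\nabla_Au):\nabla_Au-g(1+\theta)\operatorname{div}_Au,\\
&\tau(q_t-u\cdot\nabla_Aq)+q+\kappa\nabla_A\theta=0,\qquad\operatorname{curl}_Aq=0.
\end{aligned}
$$
Write $\tilde f=f_1-f_2$, and consider the finite quantity
$$\mathcal D=\|\nabla\tilde\zeta\|_{L^2B^n}+\|\tilde u\|_{L^2B^n}+\|(\tilde\theta,\tilde q)\|_{L^\infty B^{n-1}}.$$
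We show that $\mathcal D\lesssim\varepsilon\mathcal D$.

**Step 1: heat waves.** Subtracting the equations gives
$$
\begin{gathered}
\tilde\theta_t+g\rho_1^{-1}\operatorname{div}_{A_1}\tilde q=r_1,\qquad
\tau(\tilde q_t-u_1\cdot\nabla_{A_1}\tilde q)+\tilde q+\kappa\nabla_{A_1}\tilde\theta=r_2,\\
\operatorname{curl}_{A_1}\tilde q=r_3.
\end{gathered}\tag{6.1}
$$
Since $\nabla U_i$ is bounded in $B^{n-1}$, (2.2) gives
$$\|(r_1,r_2,r_3)\|_{n-1}\lesssim\big(1+\|(\nabla u_1,\nabla u_2)\|_n\big)\big(\|(\nabla\tilde\zeta,\tilde u)\|_n+\|(\tilde\theta,\tilde q)\|_{n-1}\big).$$
Hence $\|r_j\|_{L^1B^{n-1}}\lesssim\varepsilon\mathcal D$.

After composition with $X_1^{-1}$, the first two equations are the system of Lemma 4 for $(\tilde\theta,g\tilde q)$. Its coefficients are those of the first solution, and $\beta=0$. Lemma 4(b) gives
$$\|(\tilde\theta,\tilde q)\|_{L^\infty B^{n-1}}\lesssim\varepsilon\mathcal D.\tag{6.2}$$

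**Step 2: time integration gains a derivative.** Let $(\bar\theta,\bar q)=\int_0^t(\tilde\theta,\tilde q)$. If $f(0)=0$, integration by parts in time gives, for $\sigma\in\{n-1,n\}$,
$$\Big\|\int_0^t\psi f_t\Big\|_\sigma\lesssim\|\psi(t)\|_n\|f(t)\|_\sigma+\int_0^t\|\psi_t\|_n\|f\|_\sigma.\tag{6.3}$$

Integrate (6.1) over $(0,t)$ and solve for $\operatorname{div}\bar q$, $\nabla\bar\theta$ and $\operatorname{curl}\bar q$. The remaining first-order terms have the coefficients $\rho_1^{-1}A_1-I$, $A_1-I$ and $u_1A_1$. These are $O(\delta+\varepsilon)$ in $L^\infty B^n$, and their time derivatives are $O(\varepsilon)$ in $L^1B^n$. By (6.2) and (6.3),
$$\|\nabla(\bar\theta,\bar q)\|_{L^\infty B^{n-1}}\lesssim\varepsilon\mathcal D+(\delta+\varepsilon)\|\nabla(\bar\theta,\bar q)\|_{L^\infty B^{n-1}}.$$
Therefore
$$\|\bar\theta\|_{L^\infty B^n}\lesssim\varepsilon\mathcal D.\tag{6.4}$$

**Step 3: momentum.** We have
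$$\rho_0\tilde u_t-\mathcal L\tilde u=\operatorname{div}F,\qquad F=\psi(\nabla\zeta_1)\nabla\tilde u-\rho_0A_1\tilde\theta+F_0.\tag{6.5}$$
Here $\psi$ is analytic with $\psi(0)=0$, and
$$\|F_0\|_\sigma\lesssim(1+\|\nabla u_2\|_n)\|\nabla\tilde\zeta\|_\sigma\qquad(\sigma=n-1,\ n).$$
Use (6.2) and $\|\tilde\zeta\|_{L^\infty B^n}\le T^{1/2}\mathcal D$ to bound $F$. Use (6.3) and (6.4) to bound its time integral. This gives
$$\|F\|_{L^2B^{n-1}}+\Big\|\int_0^tF\Big\|_{L^2B^n}\lesssim\varepsilon\mathcal D.\tag{6.6}$$

If $w_t-\mathcal Lw=f$ and $w(0)=0$, then
$$\|w\|_{L^2B^n}+T^{-1/2}\|w\|_{L^2B^{n-1}}\lesssim\|f\|_{L^2B^{n-2}}.\tag{6.7}$$
For the first term, test $\|w(t)\|_n$ against a nonnegative function in $L^2(0,T)$. Its convolutions with the kernels $4^je^{-c4^j|t|}$ are all dominated by its Hardy–Littlewood maximal function. For the second term, use $\|e^{t\mathcal L}\|_{B^{n-2}\to B^{n-1}}\lesssim t^{-1/2}$.

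Apply (6.7) to $w=\rho_0\tilde u$, for which $f=\operatorname{div}F+\mathcal L((\rho_0^{-1}-1)w)$. The last term is absorbed because $\|\rho_0^{-1}-1\|_n\lesssim\delta$. So
$$\|\tilde u\|_{L^2B^n}+\|w\|_{L^2B^{n-1}}\lesssim\varepsilon\mathcal D.$$
Finally, integrating (6.5) in time gives $\mathcal L\tilde\zeta=w-\operatorname{div}\int_0^tF$. By ellipticity and (6.6), $\|\nabla\tilde\zeta\|_{L^2B^n}\lesssim\varepsilon\mathcal D$.

Thus $\mathcal D\lesssim\varepsilon\mathcal D$, and $\mathcal D=0$ for small $T$. This proves Theorem 1 for (1.1). ∎

## 7. Proof of Theorem 3

By Theorem 2(b) with $\sigma_0=n$, the part $U^\sharp$ is negligible. We compute the limits for $U^\flat$, for every $k\ge0$.

**Reduction to the linear flow.** We have
$$\|G\|_{L^1}\lesssim\|U\|_{L^2}\|U\|_{H^1}\lesssim\langle t\rangle^{-n},\qquad \|U\|_n\lesssim\langle t\rangle^{-n}.$$
Moreover,
$$\|G^\flat\|_\sigma\lesssim\langle t\rangle^{-n-(n+\sigma)/2}\qquad(\sigma>-n).\tag{7.1}$$
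For $\sigma\ge n$ this follows from (2.1) and (5.6), except for the term $u\otimes\nabla u^\sharp$, whose $L^1$ norm decays faster than every power. For smaller $\sigma$, interpolate with the $L^1$ bound.

Split the integral in (2.5) at $t/2$. Use the $L^1$ bound on the first half, and (7.1) on the second half and for $V-U$. For $t\ge2$ this gives
$$\|\Lambda^k(U(t)-E(t)V_0)^\flat\|_{L^2}\lesssim t^{-(n+k+1)/2}\log t=o(t^{-(n+k)/2}).\tag{7.2}$$

**The linear flow.** Since $V_0\in L^1$, its transform $\hat V_0=\int e^{-ix\cdot\xi}V_0\,dx$ is bounded and continuous. Write $(a,m,\Theta,q)=E(t,\xi)\hat V_0(\xi)$, with $r=|\xi|\le1$.

By (2.5) this vector is bounded, so $\Theta'=O(r)$. Hence
$$q=-i\kappa\xi\Theta+O(r^2+e^{-t/\tau}).$$
The part of $m$ orthogonal to $\xi$ equals $e^{-\mu r^2t}$ times its initial value. Put
$$\ell=\xi\cdot m/r,\qquad P=a+\Theta,\qquad\Sigma=\Theta-ga,$$
so that $a=(P-\Sigma)/\gamma$ and $\Theta=(gP+\Sigma)/\gamma$. Up to errors $O(r^3+re^{-t/\tau})$,
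$$P'=-i\gamma r\ell-Dr^2(gP+\Sigma),\qquad\ell'=-irP-\nu r^2\ell,\qquad\Sigma'=-Dr^2(gP+\Sigma).$$

For $y=(P+\sqrt\gamma\,\ell,\ P-\sqrt\gamma\,\ell,\ \Sigma)$ this reads $y'=-(ir\Omega+r^2B)y$. Here $\Omega=\operatorname{diag}(\sqrt\gamma,-\sqrt\gamma,0)$, and $B$ is a constant matrix with diagonal $(\Gamma,\Gamma,D)$.

The entries of $\Omega$ are distinct. For small $r$, a substitution $y=(I+rC)\tilde y$ with a constant matrix $C$ therefore removes the off-diagonal part of $B$, up to $O(r^3)$. Hence
$$y(t)=\exp\big(-irt\Omega-r^2t\operatorname{diag}(\Gamma,\Gamma,D)\big)\,y(0)+O(r+r^3t).$$
As $\xi\to0$,
$$y(0)=\big(g\mathfrak e+\sqrt\gamma\,\mathfrak p\cdot\xi/r,\ \ g\mathfrak e-\sqrt\gamma\,\mathfrak p\cdot\xi/r,\ \ g\mathfrak e-\gamma\mathfrak m\big)+o(1).$$

Substitute $\xi=\eta/\sqrt t$ in Plancherel's formula. The errors vanish in the limit by dominated convergence, using (2.5). Products of different components of $y$ carry a factor $e^{ij\sqrt{\gamma t}\,|\eta|}$ with $j\in\{\pm1,\pm2\}$. They vanish in the limit by the Riemann–Lebesgue lemma.

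The spherical mean of $(\mathfrak p\cdot\xi/r)^2$ is $|\mathfrak p|^2/d$. So $P$, $\ell$, $\Sigma$ and the transverse momentum contribute, respectively,
$$\mathsf AI_k(\Gamma),\qquad\gamma^{-1}\mathsf AI_k(\Gamma),\qquad\mathsf BI_k(D),\qquad(1-\tfrac1d)|\mathfrak p|^2I_k(\mu).$$
With (7.2), this gives the first three limits.

**The heat flux.** For the nonlinear solution, (2.3) gives
$$(\tau\partial_t+1)(q+\kappa\nabla\Theta)=\tau\kappa\nabla\Theta_t+\kappa\nabla(\Theta-\theta).$$
The low-frequency part of the right side is bounded in $B^k$ by
$$C\big(\|V^\flat\|_{k+2}+\|G^\flat\|_{k+1}\big)\lesssim\langle t\rangle^{-(n+k+2)/2}.$$
So $\|(q+\kappa\nabla\theta)^\flat\|_k\lesssim\langle t\rangle^{-(n+k+2)/2}$. The fourth limit now follows from the limit for $\theta^\flat$ at order $k+1$. ∎

## 8. Theorem 1 for the Cattaneo–Christov law

With (1.2), the system belongs to the same hyperbolic–parabolic class. The local theory and the compactness argument are unchanged. Four modifications are needed elsewhere.

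1. **Lemma 4.** Replace $q_t$ by $D_tq$ in $\mathcal P$. The energy identity and the adjoint system acquire only zeroth-order terms with coefficient $\operatorname{div}u$. In Step 2, $z=k\nabla\theta$. The first equation of (3.3) is unchanged, and the others become
$$D_tz+\beta z+k\nabla w=-k\,\partial_i\theta\,\nabla u_i,\qquad(D_t+\alpha)\operatorname{curl}q=[u\cdot\nabla,\operatorname{curl}]q.$$
The last source is bilinear in $\nabla u$ and $\nabla q$. The transport case of the lemma controls $\operatorname{curl}q$, and Gronwall's inequality closes the estimate as before.

2. **High frequencies.** In Proposition 5, the equation for $q^h$ acquires a term $\mathcal Q$. So does the first identity in (4.5), because $u\cdot\nabla q+q\operatorname{div}u=\partial_j(u_jq)$.

3. **Low frequencies.** Add $u\otimes q$ to $G$. The right side of (2.5) acquires the term $C\int e^{-c|\xi|^2(t-t')}|\widehat{q\cdot\nabla u}|\,dt'$. By (2.1),
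$$\|q\cdot\nabla u\|_{L^1_IW}\lesssim\varepsilon x,\qquad\|(q\cdot\nabla u)^\ell\|_{\sigma-1}\lesssim\|U\|_n\|U\|_W.$$
These are the bounds used for $\nabla G^\ell$ in Propositions 5 and 6.

4. **Uniqueness.** Do not subtract the divergence-free part of $q$. The Lagrangian flux equation is
$$\tau q_t+q+\kappa\nabla_A\theta=\tau(q\cdot\nabla_Au-q\operatorname{div}_Au).$$
So $\tau\tilde q_t+\tilde q+\kappa\nabla_{A_1}\tilde\theta=r_2$, with the same bound on $r_2$ as before. The modified lemma gives (6.2). Integrating this one equation in time gives (6.4). Step 3 is unchanged.

This completes the proof of Theorem 1. ∎
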